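\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ttheta}{\boldsymbol{\theta}}
\newcommand{\AJ}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\HY}{HY}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\FY}{FY}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary computation of the $y$-ified homology of full twists}
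\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky and Hogancamp which identifies the $y$-ified homology of the torus link $T(n,nk)$ with the $k$-th power of the ideal generated by alternating polynomials in $\Q[\xx,\yy,\ttheta]$. The proof covers all Hochschild degrees, the products and the symmetric group action. It uses neither Haiman's polygraph theorem nor categorified Young symmetrizers. Haiman's description of the powers of this ideal and the parity of $T(n,nk)$, which were inputs to the original proof, become corollaries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjectures of Gorsky--Negu\c{t}--Rasmussen \cite{GNR} and Oblomkov--Rozansky \cite{OR} predict that triply graded link homology can be computed on the Hilbert scheme of points in the plane. To make both coordinates of the plane visible, Gorsky and Hogancamp \cite{GH} introduced a deformation $\HY$ of Khovanov--Rozansky homology, with an extra variable $y_c$ for each link component. Their central theorem computes it for the torus links $T(n,nk)$. The proof in \cite{GH} stands on two difficult results: Haiman's polygraph theorem \cite{Hai}, and the parity theorem of Elias and Hogancamp \cite{EH,Hog17}. Here we give a proof which needs neither.

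\begin{definition}
Let $A=\Q[\xx,\yy,\ttheta]$ be the free supercommutative algebra on even generators $x_i,y_i$ and odd generators $\theta_i$, $1\le i\le n$, of tridegrees $(2,0,0)$, $(-2,0,2)$ and $(-2,1,0)$. The group $S_n$ acts by permuting indices. Let $\AJ\subset A$ be the ideal generated by the alternating elements, and put
\[
P_{ab}=(x_a-x_b,\ y_a-y_b,\ \theta_a-\theta_b)\subset A .
\]
\end{definition}

\begin{theorem}[Gorsky--Hogancamp]\label{thm:main}
For all $n\ge1$ and $k\ge0$ there are isomorphisms
\[
\Psi_k:\HY(T(n,nk))\longrightarrow \AJ^k
\]
of triply graded $\Q[S_n]\ltimes A$-modules, which satisfy $\Psi_{k+l}(fg)=\Psi_k(f)\Psi_l(g)$.
\end{theorem}

As in \cite{GH}, the homology is computed from the braid $\FT^k$, where $\FT=(\sigma_1\cdots\sigma_{n-1})^n$ is the full twist. Products come from stacking braids, and the action of $S_n$ comes from conjugation. We recall these constructions in \S\ref{subsec:yif} and \S\ref{subsec:action}. The proof also yields the following known results.

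\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The ideal $\AJ^k$ equals $\bigcap_{a<b}P_{ab}^k$, and it is free over $\Q[\yy]$.
\item The Khovanov--Rozansky homology of $T(n,nk)$ is $\AJ^k/(\yy)\AJ^k$. In particular it vanishes in odd homological degrees.
\end{enumerate}
\end{corollary}

The $\theta$-free part of (1) is Haiman's theorem on the powers of the ideal of alternants \cite{Hai}.

\subsection{Description of the proof}
Put $u=x_1-x_2$ and $v=y_1-y_2$. We construct an explicit map $\Psi_k$, and determine its image $H$ in three steps.

\begin{enumerate}
\item A recursion shows that $\Psi_k$ is injective, and that both $H$ and its restriction to the hyperplane $v=0$ are free over $\Q[\xx]$. A free module is determined in codimension one, so a computation on two strands gives $H=\bigcap P_{ab}^k$.
\item Suppose that the transposition $(1\,2)$ acts on $f\in H$ by $-(-1)^k$. Freeness of the restriction implies $f\in uH+vH$. Therefore $H$ is generated by elements on which $S_n$ acts by $\sgn^k$.
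\item A comparison of leading terms shows that such elements are sums of products of $k$ alternating polynomials.
\end{enumerate}

Step (2) takes one paragraph, and it is what makes polygraphs unnecessary.

\subsection{Comparison with earlier work}
The proof in \cite{GH} first obtains freeness over $\Q[\yy]$ from \cite{EH,Hog17}, whose recursion uses the categorified Young symmetrizers of \cite{Hog18}. It then identifies $H$ with $\bigcap P_{ab}^k$ by localization, and identifies this intersection with $\AJ^k$ by the polygraph theorem. We keep the principle of combining freeness with localization, which \cite{GH} take from Haiman. The shape of our recursion is also borrowed, from \cite{EH,Hog17}. However, we run it in the $y$-ified theory with the roles of $\xx$ and $\yy$ exchanged. The symmetrizer is then replaced by a single Soergel bimodule, and the basic exact sequence can be read off a three-term complex.

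The closest recent work we know is that of Turner \cite{Tur}, who outlines a polygraph-free proof that $\bigcap(x_a-x_b,y_a-y_b)^k$ is free over the $y$'s. That paper does not prove that this ideal is generated by products of alternants, and it refers to \cite{GH} for the relation with link homology. Other approaches to Haiman's results use Hodge modules \cite{Gin} or, for the $n!$ theorem, Cherednik algebras \cite{Gri}.

Several of our lemmas are known, and we reprove them to keep the argument complete. Lemma \ref{lem:lift} is the obstruction argument of \cite{GH}, and \S\ref{subsec:two} follows the two-strand computations of \cite{Kh,GH}. Lemma \ref{lem:three} and its deformation are very special cases of the calculus of colored full twists of Hogancamp, Rose and Wedrich \cite{HRW1,HRW2}. Lemma \ref{lem:base} is a special case of a theorem of Rasmussen \cite{Ras}. In step (3), the leading term method for $\ttheta=0$ is due to Cavey \cite{Cav} (see also \cite{CGOT}). We include the odd variables by means of Saito's logarithmic forms \cite{Sai}.

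Besides textbook algebra, we use one outside result: Rouquier's theorem that his complexes satisfy the relations of the braid group \cite{Rou}. We neither use nor reprove the invariance of $\HY$ under Markov moves.

\subsection{Conventions}
Tridegrees are listed in the order quantum, Hochschild, homological. The shift $(1)$ lowers quantum degree by one, and $qM=M(-2)$. A complex written in square brackets starts in homological degree $0$ unless we say otherwise. We put
\[
R=\Q[\xx],\quad \Lambda=R^{S_n},\quad \Delta=\prod_{a<b}(x_a-x_b),\quad \Delta_{ab}=\frac{\Delta}{x_a-x_b},\quad \eta=\theta_1-\theta_2 .
\]
The case $n=1$ is trivial, so we assume $n\ge2$. Until \S\ref{subsec:action} we also assume $k\ge 1$.

\subsection{Organization of the paper}
Section \ref{sec:setup} recalls the definitions and constructs $\Psi_k$. Section \ref{sec:free} proves the two freeness statements. Section \ref{sec:ideals} identifies the image of $\Psi_k$ and finishes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

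\section{Rouquier complexes and the splitting map}\label{sec:setup}

In this section we define $\Psi_k$ and compute it after inverting all but one of the differences $x_a-x_b$.

\subsection{$y$-ifications and their homology}\label{subsec:yif}
On a graded $(R,R)$-bimodule, $x_i$ and $x_i'$ denote left and right multiplication. Tensor products of bimodules are over $R$. For $w\in S_n$, let $R_w$ be $R$ with $x_i'$ acting as $x_{w(i)}$. For an interval $I\subset[1,n]$, let $R^I$ be the ring of polynomials symmetric in the variables indexed by $I$, and let $B_I=R\otimes_{R^I}R$, with no shift. All our $(R,R)$-bimodules are built from these by tensor products, sums and shifts. They are free on each side, and $\Lambda$ acts centrally on them.

Write
\[
B_i=B_{[i,i+1]}=R[x_i']/\big((x_i'-x_i)(x_i'-x_{i+1})\big).
\]
Let $b:B_i\to R$ be multiplication, and let $b^*:R\to B_i$ send $1$ to $x_i-x_{i+1}'=x_i'-x_{i+1}$. Put $G_i=[B_i\xrightarrow{b}R]$. The Rouquier complexes are $F(\sigma_i)=G_i(1)$ and $F(\sigma_i\inv)=[R(-1)\xrightarrow{b^*}B_i(1)]$, the latter in degrees $-1,0$. Their tensor product $F(\beta)$ along a braid word $\beta$ depends, up to homotopy equivalence, only on the braid \cite{Rou}. In particular $F(\beta)$ is invertible.

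\begin{definition}[\cite{GH}]
A \emph{$y$-ification} $(C,w,D)$ consists of a bounded complex of bimodules $C$, a permutation $w$, and a $\Q[\yy]$-linear bimodule endomorphism $D$ of $C[\yy]$ of degree $(0,0,1)$. We require that $D$ reduce modulo $\yy$ to the differential of $C$, and that
\[
D^2=\sum_i(x_{w(i)}-x_i')y_i .
\]
\end{definition}

Maps between $y$-ifications with the same permutation form a complex under the supercommutator $[D,-]$. This defines closed maps and homotopy equivalences. The tensor product of $(C,w,D)$ and $(C',w',D')$ has permutation $ww'$ and differential $D\otimes1+1\otimes D'$, where the variable $y_{w'(i)}$ of the first factor is renamed $y_i$. Thus the $y$'s follow the strands. We make $F(\sigma_i)$ and $F(\sigma_i\inv)$ into $y$-ifications $\FY(\sigma_i^{\pm1})$, with permutation $s_i=(i\ i{+}1)$, by
\[
D=b+(y_{i+1}-y_i)b^*\qquad\text{and}\qquad D=b^*+(y_{i+1}-y_i)b
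\]
respectively. Tensor products define $\FY(\beta)$.

The Hochschild cohomology $\HH(M)=\operatorname{Ext}_{R\otimes_\Q R}(R,M)$ is the homology of the Koszul complex $M[\ttheta]$ with differential $\sum(x_i-x_i')\theta_i$. If $w=1$, then $D^2$ vanishes on $\HH(C)[\yy]$. The resulting homology is $\HY(C)$, and its part in homological degree $d$ is $\HY^d(C)$. For a pure braid we write $\HY(\beta)=\HY(\FY(\beta))$. The tensor product of Ext classes gives natural products $\HY(C)\otimes\HY(C')\to\HY(C\otimes C')$. In particular each $\HY(C)$ is a module over $\HY(R)=A$.

We will use two formal properties. First, $\HH(M\otimes N)\cong\HH(N\otimes M)$ naturally, since both sides are the same regrading of $\operatorname{Tor}^{R\otimes_\Q R}(M,N)$. Applied termwise, this gives a $\Lambda$-linear isomorphism
\begin{equation}\label{eq:trace}
\HY(C\otimes C')\cong\HY(C'\otimes C)\qquad(ww'=1),
\end{equation}
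which relabels the $y$'s along the strands. Second, differentiating the formula for $D^2$ gives
\begin{equation}\label{eq:slide}
[D,\partial D/\partial y_i]=x_{w(i)}-x_i'.
\end{equation}
So in a tensor product of $y$-ifications with trivial permutations, multiplication by $x_i$ can be moved across factors up to homotopy.

We will also use $y$-ifications over the quotient
\[
Y_l=\Q[\yy]/(y_1-y_2,\dots,y_{l-1}-y_l)
\]
in place of $\Q[\yy]=Y_1$. The definitions are the same, and homotopies over $\Q[\yy]$ specialize to homotopies over $Y_l$.

\subsection{Simplifying complexes}

\begin{lemma}\label{lem:lift}
Let $(C,w,D)$ and $(C',w,D')$ be $y$-ifications over $Y_l$. If $C\simeq C'\simeq M\otimes F(\beta)$ for a bimodule $M$ and a braid $\beta$, then the two $y$-ifications are homotopy equivalent. In particular, $\FY(\beta)$ depends only on the braid, up to homotopy equivalence.
\end{lemma}

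\begin{proof}
Since $F(\beta)$ is invertible, chain maps $C\to C'$ of negative homological degree are null-homotopic. Start with a homotopy equivalence $f:C\to C'$, and suppose that $[D,f]\equiv0$ modulo $(\yy)^p$, where $p\ge1$. As $[D,[D,f]]=0$, the coefficients of $[D,f]$ at the $y$-monomials of degree $p$ are chain maps of degree $1-2p$. Correcting $f$ by their null-homotopies increases $p$. By boundedness, this process ends with a closed map $f$.

The cone of $f$ is contractible modulo $\yy$, so it has an endomorphism $h$ with $[D,h]=1+N$ and $N\equiv0$ modulo $\yy$. The map $N$ is closed, and it is nilpotent by boundedness. Hence $h(1+N)\inv$ contracts the cone. Its matrix entries provide a homotopy inverse to $f$, as for ordinary complexes.
\end{proof}

In the next lemma the ring acting on the left may be any $R^I$.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item If $M=N\otimes_{R^{s_i}}R$, then $M\otimes G_i\simeq qM$.
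\item Let $C=[C^0\to\cdots\to C^m]$ be a complex of nonzero cyclic graded bimodules, with $C^i\not\cong C^{i+1}$ for all $i$. If its ring of degree zero endomorphisms up to homotopy is $\Q$, then all $m$ differentials are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a map of $(R^{s_i},R)$-bimodules, $b$ is split surjective with kernel $qR$.

(2) Otherwise $C$ is a direct sum of two shorter complexes, one of which must be contractible. The last differential of that summand is split surjective. This is impossible, because cyclic graded bimodules are indecomposable.
\end{proof}

\subsection{The splitting map}
Let $\chi:B_i\to R_{s_i}$ be the quotient map $x_i'\mapsto x_{i+1}$, and let $\iota:R_{s_i}\to B_i$ send $1$ to $x_i-x_i'$. Since $\chi b^*=0$ and $b\iota=0$, these extend by zero to closed maps between $\FY(\sigma_i)$ and $R_{s_i}[\yy]$. They satisfy
\begin{equation}\label{eq:chi}
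\chi\iota=x_i-x_{i+1},\qquad \iota\chi=x_i-x_{i+1}-[D,b^*].
\end{equation}

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_N}$ be a positive word representing a pure braid, and put $w_t=s_{i_1}\cdots s_{i_t}$. Then $\FY(\beta)$ is the ordered tensor product of the factors
\[
U_{ab}=R_{w_{t-1}}\otimes\FY(\sigma_{i_t})\otimes R_{w_t\inv},\qquad \{a,b\}=w_{t-1}\{i_t,i_t+1\}.
\]
Here $a,b$ label the two strands at the $t$-th crossing. The factor $U_{ab}$ has trivial permutation, and it is $\FY(\sigma_1)\otimes R_{s_1}$ with the indices $1,2$ renamed $a,b$. Their order is immaterial, since interchanging them negates both $b^*$ and $y_2-y_1$. We have the map $\chi:U_{ab}\to R[\yy]$, and \eqref{eq:slide} and \eqref{eq:chi} give the following.

\begin{lemma}\label{lem:erase}
Applying $\chi$ to one factor $U_{ab}$ in such a product induces an isomorphism on $\HY$ after inverting $x_a-x_b$.\qed
\end{lemma}

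Applying $\chi$ to all factors gives an $A$-linear map $\chi_*:\HY(\beta)\to A$ of degree $(N,0,0)$. In the word $\FT^k=(\sigma_1\cdots\sigma_{n-1})^{nk}$ any two strands cross $2k$ times. We define
\[
\Psi_k=\Delta^{-k}\chi_*:\HY(\FT^k)\longrightarrow A[\Delta\inv].
\]
This map is $A$-linear of degree zero. Naturality of products gives $\Psi_{k+l}(fg)=\Psi_k(f)\Psi_l(g)$, where $\Psi_0$ is the inclusion of $A$.

\begin{proposition}\label{prop:local}
After inverting $\Delta_{ab}$, the map $\Psi_k$ becomes an isomorphism onto $P_{ab}^k[\Delta_{ab}\inv]$.
\end{proposition}

\subsection{The computation on two strands}\label{subsec:two}

\begin{lemma}\label{lem:HHB}
The map $b$ identifies $\HH(B_1)$ with the ideal $(u,\eta)\subset\HH(R)=\Q[\xx,\ttheta]$.
\end{lemma}

\begin{proof}
The Koszul differential on $B_1[\ttheta]$ is $(x_1-x_1')\eta$. On $B_1$, the operator $x_1-x_1'$ has kernel $R\,(x_1-x_2')$ and cokernel $R$. The map $b$ takes these isomorphically to $uR$ and $R$.
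\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Lemma \ref{lem:erase} we may erase all factors except the $2k$ copies of $U_{ab}$. After renaming indices, what remains is $U_{12}^{\otimes 2k}=\FY(\sigma_1^{2k})$. So it suffices to show that $u^{-k}\chi_*$ maps $\HY(\sigma_1^{2k})$ isomorphically onto $P_{12}^k$.

By Lemma \ref{lem:easy}(1), $G_1^{\otimes m}$ is equivalent to the total complex of a map $q^{m-1}B_1\to G_1^{\otimes(m-1)}$. Induction gives
\[
G_1^{\otimes 2k}\simeq[q^{2k-1}B_1\to\cdots\to qB_1\to B_1\to R].
\]
The last map is a multiple of $b$, and the others are linear forms. They are nonzero by Lemma \ref{lem:easy}(2), and consecutive maps compose to zero. So up to scalars they are, from the right, $b$, $x_1-x_1'$, $x_1-x_2'$, $x_1-x_1'$, and so on. Adding the map $v$ from each odd term to the preceding term gives a $y$-ification. By Lemma \ref{lem:lift}, its shift by $(2k)$ is equivalent to $\FY(\sigma_1^{2k})$.

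Apply $\HH$ and Lemma \ref{lem:HHB}. The last term becomes $A$, and all others become $(u,\eta)A$. The differential vanishes on the even terms. It sends an element $c$ of an odd term to $vc$ in the preceding term plus $uc$ in the following one, with $c$ in place of $uc$ for the last odd term. This map is injective. Its cokernel maps onto $P_{12}^k$ by
\[
(c_0,\dots,c_{k-1},f)\longmapsto\sum_{i<k}(-v)^iu^{k-1-i}c_i+(-v)^kf .
\]
Use $v,y_2,\dots,y_n$ as coordinates. In the cokernel we can successively make $c_0,\dots,c_{k-1}$ independent of $v$. Comparing powers of $v$ then shows that the displayed map is injective too. It has degree zero, so $\HY(\sigma_1^{2k})\cong P_{12}^k$ as graded $A$-modules.

Under this identification, $u^{-k}\chi_*$ localizes to a degree zero automorphism of the module $A[u\inv]$, by Lemma \ref{lem:erase}. It is therefore a degree zero unit of $R[u\inv]$, that is, a nonzero scalar.
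\end{proof}

\section{Parity and flatness over $x$}\label{sec:free}

Let $H$ be the image of $\Psi_k$, and let $\rho$ denote reduction modulo $v$ on $A[\Delta\inv]$. The goal of this section is the following.

\begin{theorem}\label{thm:free}
The map $\Psi_k$ is injective, and $H$ and $\rho(H)$ are free $R$-modules.
\end{theorem}

Except in Lemma \ref{lem:three}, we ignore shifts of the quantum grading in this section. For $0\le l<n$ and $1\le j\le l+1$, put
\[
r=n-l,\qquad \tau_j=(\sigma_l\cdots\sigma_j)(\sigma_j\cdots\sigma_l),\qquad c=\sigma_{l+1}\cdots\sigma_{n-1},\qquad \pi_j=\tau_jc .
\]
The dependence on $l$ is suppressed. In $\tau_j$, strand $l+1$ encircles the strands in $I=[j,l]$. In particular $\tau_{l+1}=1$ and $\pi_{l+1}=c$. We write $J=[j,l+1]$.

\subsection{An exact sequence}

\begin{lemma}\label{lem:three}
Let $j\le l$ and $\xi=x_{l+1}-x_{l+1}'$. Up to a quantum shift,
\[
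B_I\otimes F(\tau_j)\simeq[qB_J\xrightarrow{\ \xi\ }B_J\longrightarrow B_I],
\]
where the last map is the projection.
\end{lemma}

\begin{proof}
We compute $F(\tau_j)$ as a complex of $(R^I,R)$-bimodules, and then apply $R\otimes_{R^I}-$. In this proof $z$ denotes the left action of $x_{l+1}$, and we drop the primes on the right action. For $j\le a\le l+2$ put
\[
p_a=\prod_{i=a}^{l+1}(z-x_i),\qquad M_a=R[z]/(p_a).
\]
Since $R^I=R^J[z]/(p_j)$, we have $M_j=R^I\otimes_{R^J}R$. The other $M_a$ are quotients of this bimodule, with $M_{l+1}=R$ and $M_{l+2}=0$. Consider the complexes
\[
K_a=[M_a\xrightarrow{\ 1\ }M_{a+1}],\qquad L_a=[qM_{a+1}\xrightarrow{\,z-x_a\,}M_a].
\]
Thus $K_{l+1}=R$ and $L_{l+1}=R[-1]$. We claim that
\begin{equation}\label{eq:KL}
K_{a+1}\otimes G_a\simeq K_a,\qquad L_a\otimes G_a\simeq qL_{a+1}\qquad(j\le a\le l).
\end{equation}

Let $s=s_a$. The polynomials $p_a$ and $p_{a+2}$ are $s$-invariant, so we may put $N_i=R^s[z]/(p_i)$ for $i=a,a+2$. Both $\{1,z-x_a\}$ and $\{1,z-x_{a+1}\}$ are bases of $R[z]$ over $R^s[z]$. Using the first, we see that the ideal $(p_{a+1})$ has the basis $\{p_{a+2}(z-x_{a+1}),\,p_a\}$. Hence, as $(R^I,R^s)$-bimodules,
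\begin{gather*}
M_a=N_a\oplus N_a(z-x_a),\qquad M_{a+1}=N_a\oplus N_{a+2}(z-x_{a+1}),\\
M_{a+2}=N_{a+2}\oplus N_{a+2}(z-x_{a+1}).
\end{gather*}
Up to contractible summands, $K_{a+1}$ therefore restricts to $[N_a\to N_{a+2}]$, and $L_a$ restricts to $[qN_{a+2}(z-x_{a+1})\to N_a]$. For any complex $C$, the product $C\otimes G_a$ is the total complex of the multiplication map $C\otimes_{R^s}R\to C$. So the left sides of \eqref{eq:KL} are equivalent to the total complexes of
\[
\begin{array}{ccc}M_a&\to&M_{a+2}\\ \downarrow&&\|\\ M_{a+1}&\to&M_{a+2}\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}q^2M_{a+2}&\to&M_a\\ \downarrow&&\|\\ qM_{a+1}&\to&M_a.\end{array}
\]
The left vertical maps are $1$ and $z-x_{a+1}$ respectively. Cancelling the identity maps proves \eqref{eq:KL}.

The first formula in \eqref{eq:KL} gives $G_l\otimes\cdots\otimes G_j\simeq K_j$. Put $\Gamma=G_j\otimes\cdots\otimes G_l$ and $m=|I|$. The second formula gives $L_j\otimes\Gamma\simeq q^mR[-1]$, and Lemma \ref{lem:easy}(1) gives $M_j\otimes\Gamma\simeq q^mM_j$. Since $qM_{j+1}$ is equivalent to the cone of the inclusion $M_j[-1]\to L_j$, we obtain $M_{j+1}\otimes\Gamma\simeq q^{m-1}[M_j\to R]$. Therefore
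\[
K_j\otimes\Gamma\simeq q^{m-1}[qM_j\to M_j\to R].
\]
As $F(\tau_j)$ is invertible, Lemma \ref{lem:easy}(2) shows that both maps are nonzero. Up to scalars, the second is the projection. The first is a linear form in its kernel, so it is $z-x_{l+1}$.
\end{proof}

For $l\ge 1$, let $X$ be a tensor product of bimodules attached to subintervals of $[1,l]$. Since $\sum_{i\le l}(x_i-x_i')$ vanishes on $X$, the zero differential makes $X$ a $y$-ification over $Y_l$ with trivial permutation. We write $\HY_l$ for homology taken over $Y_l$.

\begin{proposition}\label{prop:les}
For such an $X$, any $j\le l+1$ and any pure braid $V$, there is an $R[\yy]$-linear long exact sequence
\begin{multline*}
\cdots\to\HY_l^{d-2}\big(X\otimes B_I\otimes\FY(V)\big)\to\HY_l^d\big(X\otimes B_I\otimes\FY(\tau_jV)\big)\\
\to\HY_{l+1}^d\big(X\otimes B_J\otimes\FY(V)\big)\to\HY_l^{d-1}\big(X\otimes B_I\otimes\FY(V)\big)\to\cdots
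\end{multline*}
\end{proposition}

\begin{proof}
Put $y=y_{l+1}-y_l$, so that $Y_{l+1}=Y_l/(y)$. If $j=l+1$, then $B_I=B_J=R$, and we take the sequence of multiplication by $y$.

Let $j\le l$. Over $Y_l$, the operator $\sum(x_i-x_i')y_i$ acts on $B_J$ and $B_I$ as $\xi y$. By Lemmas \ref{lem:three} and \ref{lem:lift}, $B_I\otimes\FY(\tau_j)$ is equivalent to
\[
T=\Big[B_J\ \underset{y}{\overset{\xi}{\rightleftarrows}}\ B_J\longrightarrow B_I\Big]\otimes_\Q Y_l .
\]
Reducing the first term modulo $y$ is a closed surjection $T\to B_J\otimes_\Q Y_{l+1}$. Its kernel contains the last term of $T$ as a subobject, in homological degree $2$. The quotient of the kernel by that subobject is contractible, because its leftward arrow is an isomorphism. Both short exact sequences split on the underlying bimodules. So they remain exact after we tensor with $X$ and $\FY(V)$ and apply $\HH$. Passing to homology gives the result.
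\end{proof}

\subsection{A family of complexes}

\begin{definition}
Let $1\le l\le n$ and $r=n-l$. A \emph{sequence of level $l$} is a weakly increasing sequence $\jj=(j_1,\dots,j_{l+rk})$ with $1\le j_a\le\min(a,l+1)$. We attach to it the following $y$-ification over $Y_l$, whose permutation is trivial:
\[
C(\jj)=X\otimes\FY(\pi_{j_{l+1}}\cdots\pi_{j_{l+rk}}),\qquad X=B_{[j_1,1]}\otimes\cdots\otimes B_{[j_l,l]}.
\]
\end{definition}

The next identity lets us pass from one level to the next. For $r\ge2$, let $\pi_j'=\sigma_{l+1}\pi_j$. This is the braid $\pi_j$ formed with $l+1$ in place of $l$.

\begin{lemma}\label{lem:braid}
If $0\le l<n$ and $i_1\le\dots\le i_{rk}\le l+1$, then
\[
\pi_{i_1}\cdots\pi_{i_{rk}}=\tau_{i_1}\tau_{i_{r+1}}\cdots\tau_{i_{(k-1)r+1}}\prod_{a\not\equiv1\ (\mathrm{mod}\ r)}\pi'_{i_a},
\]
where the last product is taken in increasing order of $a$.
\end{lemma}

\begin{proof}
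For $r=1$ we have $\pi_i=\tau_i$ and there is nothing to prove. In general $\pi_i\sigma_a=\sigma_{a+1}\pi_i$ for $l<a<n-1$. Moving each extra letter $\sigma_{l+1}$ to the left gives $\pi'_{i_2}\cdots\pi'_{i_r}=c\,\pi_{i_2}\cdots\pi_{i_r}$. Hence
\[
\pi_{i_1}\cdots\pi_{i_r}=\tau_{i_1}\pi'_{i_2}\cdots\pi'_{i_r}.
\]
Apply this to each of the $k$ blocks of $r$ letters. The braid $\pi_i'$ commutes with $\sigma_i,\dots,\sigma_l$, because the strands $i,\dots,l+1$ run parallel in it. So it commutes with $\tau_{i'}$ for $i'\ge i$, and all the $\tau$'s move to the left.
\end{proof}

At level $n$ no crossings remain, and we need only the following.

\begin{lemma}\label{lem:base}
If $l=n$, then $\HH(X)$ is free over $R$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $n=0$. Put $j=j_n$ and write $X=X_0[x_n]\otimes B_{[j,n]}$, with $X_0$ a bimodule on $n-1$ strands. Resolve $B_{[j,n]}$ by the Koszul complex over $\Q[\xx,\xx']$ of the regular sequence
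\[
x_i-x_i'\quad(i<j),\qquad e_a(x_j,\dots,x_n)-e_a(x_j',\dots,x_n')\quad(1\le a\le n-j+1),
\]
where $e_a$ is the elementary symmetric polynomial. In the Koszul complex computing $\HH$, the factor for $x_n-x_n'$ now has the effect of setting $x_n'=x_n$. The second group of elements becomes $f_a+x_nf_{a-1}$, where
\[
f_a=e_a(x_j,\dots,x_{n-1})-e_a(x_j',\dots,x_{n-1}'),\qquad f_0=f_{n-j+1}=0.
\]
A unitriangular change of basis turns these into $f_1,\dots,f_{n-j},0$. So $\HH(X)$ consists of two copies of $\HH(X_0\otimes B_{[j,n-1]})[x_n]$. Since $j\ge j_{n-1}$, the bimodule $X_0\otimes B_{[j,n-1]}$ is a sum of copies of $X_0$, and induction applies.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:parity}
For every sequence $\jj$ of level $l$, the module $\HY_l^d(C(\jj))$ is free over $R$, and it is zero for odd $d$.
\end{proposition}

\begin{proof}
It suffices to prove this with $\Lambda$ in place of $R$. Indeed, a nonzero finitely generated graded $R$-module which is free over $\Lambda$ has depth $n$, so it is free over $R$ by the Auslander--Buchsbaum formula.

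We use descending induction on $l$, starting from Lemma \ref{lem:base}. For fixed $l<n$ we use induction on $d$, for all $\jj$ at once. Everything vanishes for $d<0$. Apply Proposition \ref{prop:les} with
\[
j=j_{l+1},\qquad V=c\,\pi_{j_{l+2}}\cdots\pi_{j_{l+rk}}.
\]
Since $I\subset[j_l,l]$, the bimodule $X\otimes B_I$ is a sum of $|I|!$ copies of $X$. We identify the three complexes in the exact sequence.
\begin{itemize}
\item The middle one is a sum of copies of $C(\jj)$.
\item The first is a sum of copies of $X\otimes\FY(V)$. The braid $c$ involves only the last $r$ strands, so $\FY(c)$ commutes with $X$. By \eqref{eq:trace} we may move $c=\pi_{l+1}$ to the end of the word. The result is the complex of another sequence of level $l$, obtained by deleting $j_{l+1}$ and appending $l+1$.
\item For the third, Lemma \ref{lem:braid} writes $V$ as a positive pure braid $\gamma$ on the strands in $J$, followed by $(r-1)k$ letters $\pi'$. Over $Y_{l+1}$ the differential of $\FY(\gamma)$ does not involve $\yy$, so $B_J$ absorbs $\FY(\gamma)$ by Lemma \ref{lem:easy}(1). The result is the complex of a sequence of level $l+1$, obtained by deleting $j_{l+r+1},\dots,j_{l+(k-1)r+1}$.
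\end{itemize}
If $d$ is odd, both neighbors of the middle term vanish by induction. If $d$ is even, both connecting maps vanish, and the middle term is an extension of free $\Lambda$-modules. Its graded direct summand $\HY_l^d(C(\jj))$ is then free too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Lemma \ref{lem:braid} with $l=0$ gives $\FT^k=(\sigma_1^2\sigma_2\cdots\sigma_{n-1})^{(n-1)k}$. So $\FY(\FT^k)$ is equivalent to $C(1,\dots,1)$ at level $1$, and $\HY(\FT^k)$ is free over $R$. By Proposition \ref{prop:local} the kernel of $\Psi_k$ is $R$-torsion, hence zero. Thus $H$ is free, and $H[\Delta\inv]=A[\Delta\inv]$.

For this sequence $X=B_I=R$, and the recursion provides an $R[\yy]$-linear surjection
\[
H\longrightarrow E=\HY_2(B_1\otimes\FY(V)),
\]
where $E$ is free over $R$ and killed by $v$. If $f\in H$ and $\rho(f)=0$, then $\Delta^Nf\in vH$ for some $N$, so $f$ maps to zero in $E$. We obtain a surjection $\rho(H)\to E$.

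After inverting $\Delta$, the map $\chi$ erases $\FY(V)$, by the specializations of \eqref{eq:slide} and \eqref{eq:chi}. Lemma \ref{lem:HHB} then gives $E[\Delta\inv]\cong(A/vA)[\Delta\inv]$, preserving homological degree. So in each homological degree $\rho(H)$ and $E$ have the same finite rank over $R$. Since $\rho(H)$ is torsion-free, the surjection is an isomorphism.
\end{proof}

\section{The full twist ideals}\label{sec:ideals}

We now deduce $H=\AJ^k$ from Proposition \ref{prop:local} and Theorem \ref{thm:free}, by commutative algebra alone. We will use the following fact, which is clear after a linear change of coordinates.
\begin{quote}
$(*)$ A linear form in $\xx$ which is not a multiple of $x_a-x_b$ is a non-zero-divisor on $A/P_{ab}^k$. The same holds with $\yy$ in place of $\xx$.
\end{quote}

\subsection{The intersection formula}

\begin{proposition}\label{prop:intersection}
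We have $H=\bigcap_{a<b}P_{ab}^k$. In particular, $H$ is an $S_n$-stable ideal of $A$ containing $\AJ^k$.
\end{proposition}

\begin{proof}
The polynomials $\Delta_{ab}$ have no common factor, so every free $R$-module $M$ equals $\bigcap M[\Delta_{ab}\inv]$. Apply this to $H$ and to $A$. By Proposition \ref{prop:local} we get $H=\bigcap P_{ab}^k[\Delta_{ab}\inv]\subset A$. By $(*)$ we have $A\cap P_{ab}^k[\Delta_{ab}\inv]=P_{ab}^k$, which proves the formula. Finally, $(a\,b)$ acts trivially on $A/P_{ab}$, so $\AJ\subset P_{ab}$.
\end{proof}

\subsection{Generators}
Call $f\in A$ \emph{semi-invariant} if $wf=\sgn(w)^kf$ for all $w\in S_n$.

\begin{proposition}\label{prop:generators}
The ideal $H$ is generated by its semi-invariant elements.
\end{proposition}

\begin{proof}
Put $s=(1\,2)$ and $P=P_{12}=(u,v,\eta)$. Complete $u,v,\eta$ to a system of coordinates by $s$-invariant linear forms. Then $s$ acts by $(-1)^m$ in total degree $m$ in $u,v,\eta$. Suppose that $f\in H$ and $sf=-(-1)^kf$. Then the component of $f$ of degree $k$ vanishes. Since $\eta^2=0$, this means
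\[
f\in P^{k+1}=(u,v)P^k.
\]
Now $\Delta_{12}^kP^k\subset H$, so $\Delta_{12}^k\,\rho(f)\in u\rho(H)$. But $\rho(H)$ is free over $R$, and $\Delta_{12}$ is prime to $u$. Hence $\rho(f)\in u\rho(H)$, that is,
\[
f=ug+vh,\qquad g\in H,\quad h\in A.
\]
Here $vh=f-ug$ lies in $P^{k+1}$, so $h\in P^k$. It also lies in every other $P_{ab}^k$, and then so does $h$, by $(*)$. Thus $h\in H$ and $f\in uH+vH$.

It follows that $s$ acts by $(-1)^k$ on $H/(\xx,\yy,\ttheta)H$. All transpositions are conjugate, so $S_n$ acts on this quotient by $\sgn^k$. By averaging, a homogeneous basis of the quotient lifts to semi-invariant elements of $H$. These generate $H$ by the graded Nakayama lemma.
\end{proof}

\subsection{Products of alternating polynomials}

\begin{proposition}\label{prop:products}
Every semi-invariant element of $\bigcap P_{ab}^k$ is a sum of products of $k$ alternating elements of $A$.
\end{proposition}

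The leading coefficients in the proof will be logarithmic forms, with $\theta_i$ in the role of $dx_i$. For a graph $G$ on $\{1,\dots,n\}$, let $\Delta_G$ be the product of the $x_i-x_j$ over its edges $i<j$. Let $\Omega_G\subset\Q(\xx)[\ttheta]$ be the intersection, over the height one primes $\pp\subset R$, of the rings
\[
R_\pp[\ttheta]\Big[\frac{\theta_i-\theta_j}{x_i-x_j}\Big]\ \ \text{if $\pp=(x_i-x_j)$ for an edge $ij$},\qquad R_\pp[\ttheta]\ \ \text{otherwise}.
\]
This ring is graded by $\theta$-degree and increases with $G$. Since $(\theta_i-\theta_j)^2=0$, we have $\Delta_G\Omega_G\subset R[\ttheta]$.

Fix integers $\lambda_1\ge\dots\ge\lambda_n\ge0$. For $0\le t<k$ put
\[
\mu^t_i=\lfloor(\lambda_i+t)/k\rfloor,\qquad\text{so that}\qquad \lambda=\mu^0+\dots+\mu^{k-1}.
\]
Let $W\subset W_t$ be the stabilizers of $\lambda$ and $\mu^t$ in $S_n$. Let $G(t)$ be the graph joining $i$ and $j$ when $\mu_i^t=\mu_j^t$. A pair $ij$ is an edge of exactly $\max(0,k-|\lambda_i-\lambda_j|)$ of these graphs. Their union $G$ therefore joins $i$ and $j$ when $|\lambda_i-\lambda_j|<k$.

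\begin{lemma}\label{lem:log}
The space $\Omega_G^W$ is spanned by the products $\omega_0\cdots\omega_{k-1}$ with $\omega_t\in\Omega_{G(t)}^{W_t}$.
\end{lemma}

\begin{proof}
These products span a subring $\mathcal B\subset\Omega_G^W$. The power sum $\sum_{\lambda_i\ge m}x_i^a$ is $W_t$-invariant when $t\equiv-m$ modulo $k$. Such sums generate $R^W$, so $R^W\subset\mathcal B$. It now suffices to show that $\Omega_G=R\mathcal B$, since averaging over $W$ then gives $\Omega_G^W=R^W\mathcal B=\mathcal B$.

For a set of indices $K$ and $\phi\in R[z]$, put
\[
[\phi]_K=\sum_{i\in K}\frac{\phi(x_i)\,\theta_i}{\prod_{i'\in K\smallsetminus i}(x_i-x_{i'})}.
\]
Its poles are at most simple, and its residue along $x_i=x_j$ is a multiple of $\theta_i-\theta_j$. So if $K$ is a level set of $\mu^t$, then $[z^a]_K\in\Omega_{G(t)}^{W_t}$, and hence $[\phi]_K\in R\mathcal B$ for all $\phi$.

For each $j$, let $K_j$ consist of $j$ and its neighbors $i<j$ in $G$. It is contained in $K=\{i:\lambda_j\le\lambda_i<\lambda_j+k\}$, which is a level set of $\mu^t$ for $t\equiv-\lambda_j$. Therefore
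\[
\epsilon_j:=[1]_{K_j}=\Big[\prod_{i\in K\smallsetminus K_j}(z-x_i)\Big]_K\in R\mathcal B.
\]
The $\epsilon_j$ are triangular in the $\theta_j$, and $\epsilon_1\cdots\epsilon_n=\pm\theta_1\cdots\theta_n/\Delta_G$. So any $\omega\in\Omega_G$ of $\theta$-degree $p$ can be written as $\sum_{|T|=p}c_T\epsilon_T$, where $c_T\in\Q(\xx)$ and $\epsilon_T=\prod_{j\in T}\epsilon_j$. If $T'$ is the complement of $T$, then
\[
\pm c_T\,\theta_1\cdots\theta_n=\Delta_G\,\omega\,\epsilon_{T'}\in R[\ttheta].
\]
Thus $c_T\in R$, and $\omega\in R\mathcal B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:products}]
Let $f=\sum_mf_m\yy^m$, with $f_m\in R[\ttheta]$, be such an element. We may assume that it is nonzero and homogeneous in $\yy$. The set of exponents occurring in $f$ is $S_n$-stable, so its lexicographically largest member $\lambda$ is weakly decreasing. Use the notation above, and put $\delta=\prod_t\Delta_{G(t)}$. We claim that
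\begin{equation}\label{eq:lead}
f_\lambda/\delta\in\Omega_G^W .
\end{equation}

Invariance is clear, since $W$ acts on both $f_\lambda$ and $\delta$ by $\sgn^k$. Let $i<j$ be an edge of $G$, and put $e=\lambda_i-\lambda_j<k$. The terms of $f$ with $m_a=\lambda_a$ for all $a\ne i,j$ add up to an element of $P_{ij}^k$. In these terms $m_i+m_j=\lambda_i+\lambda_j$. Also $m_i,m_j\le\lambda_i$, by maximality of $\lambda$ and symmetry, so $m_i,m_j\ge\lambda_j$. Hence their sum is the monomial $\yy^\lambda/y_i^e$ times
\[
g=\sum_{a=0}^{e}g_a\,(y_i-y_j)^ay_j^{e-a},\qquad g_a\in R[\ttheta],\quad g_e=f_\lambda .
\]
By $(*)$ we have $g\in P_{ij}^k$, and so $f_\lambda\in(x_i-x_j,\theta_i-\theta_j)^{k-e}$. Since $x_i-x_j$ divides $\delta$ exactly $k-e$ times, this proves \eqref{eq:lead}.

Now take any $\omega_t\in\Omega_{G(t)}^{W_t}$. The element $\Delta_{G(t)}\omega_t$ is a $W_t$-alternating polynomial, so
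\[
a_t=\sum_{w\in S_n/W_t}\sgn(w)\,w\big(\Delta_{G(t)}\,\omega_t\,\yy^{\mu^t}\big)
\]
is an alternating element of $A$. All $y$-exponents of $a_0\cdots a_{k-1}$ are at most $\lambda$, and the coefficient of $\yy^\lambda$ is $\delta\,\omega_0\cdots\omega_{k-1}$. By \eqref{eq:lead} and Lemma \ref{lem:log}, a sum of such products has the same leading term as $f$. The difference is again a semi-invariant element of $\bigcap P_{ab}^k$ of the same degree in $\yy$. We conclude by induction on $\lambda$.
\end{proof}

Propositions \ref{prop:intersection}, \ref{prop:generators} and \ref{prop:products} together give
\begin{equation}\label{eq:image}
H=\bigcap_{a<b}P_{ab}^k=\AJ^k .
\end{equation}

\subsection{The symmetric group action}\label{subsec:action}
We recall the action defined in \cite{GH}. Let $\beta$ be a braid with permutation $w$. Since $\FT$ is central, there is a homotopy equivalence
\[
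\kappa_\beta:\FY(\beta)\otimes\FY(\FT)\to\FY(\FT)\otimes\FY(\beta).
\]
View a class $f\in\HY(\FT^k)$ as a morphism from the unit object, with components in Ext groups. Omitting $\FY$ from the notation, let $\varphi_\beta(f)$ be the composite
\[
1\simeq\beta\beta\inv\xrightarrow{\ 1\otimes f\otimes1\ }\beta\FT^k\beta\inv\longrightarrow\FT^k\beta\beta\inv\simeq\FT^k .
\]
The unlabelled arrow applies $\kappa_\beta$ a total of $k$ times, and the two outer equivalences are inverse to each other. The map $\varphi_\beta$ is bijective, because $\FY(\beta)$ is invertible.

\begin{proposition}\label{prop:action}
After rescaling $\kappa_\beta$ by an element of $\Q^\times$, we have $\Psi_k(\varphi_\beta f)=w(\Psi_kf)$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Invert $\Delta^2\in\Lambda$ in all morphism spaces. This respects tensor products, since $\Lambda$ acts centrally. By \eqref{eq:chi}, $\FY(\beta^{\pm1})$ becomes equivalent to a shift of $R_{w^{\pm1}}[\yy]$, and $\Delta\inv\chi$ identifies $\FY(\FT)$ with the unit object. Under these identifications $\kappa_\beta$ is multiplication by a unit $\gamma$ of $R[\Delta\inv]$. The two outer equivalences are mutually inverse units, and they cancel. Conjugation by $R_w[\yy]$ acts on $A$ by the permutation $w$. Hence
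\[
\Psi_k(\varphi_\beta f)=\gamma^k\,w(\Psi_kf).
\]
For $k=1$ this gives $\gamma\AJ=\AJ$. As $\AJ$ contains $\prod_{a<b}(y_a-y_b)$, both $\gamma$ and $\gamma\inv$ are polynomials. So $\gamma\in\Q^\times$, and we divide $\kappa_\beta$ by it.
\end{proof}

\begin{remark}
In \cite{GH} the scalar in $\kappa_\beta$ is fixed by requiring their splitting map $\HY(\FT)\to A$ to be equivariant. This is the same normalization. Indeed, a degree zero $A$-linear map $\AJ\to A$ is multiplication by a degree zero element of $R[\Delta\inv]$, which is a polynomial by the argument just given. So their map is a nonzero scalar multiple of $\Psi_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $\Psi_k$ are $A$-linear, of degree zero and multiplicative by construction. The map $\Psi_0$ is the identity of $A$. For $k\ge1$, the map $\Psi_k$ is injective by Theorem \ref{thm:free} and has image $\AJ^k$ by \eqref{eq:image}. By Proposition \ref{prop:action}, the maps $\varphi_\beta$ define an action of $S_n$ for which each $\Psi_k$ is equivariant.
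\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The case $k=0$ is trivial. For $k\ge1$, the equality in (1) is \eqref{eq:image}. The ideal $\AJ^k$ is free over $\Q[\xx]$ by Theorem \ref{thm:free}. It is preserved by exchanging $\xx$ and $\yy$, so it is free over $\Q[\yy]$.

The Khovanov--Rozansky complex \cite{Kh} is obtained from the complex computing $\HY(\FT^k)$ by setting $\yy=0$. By (1), the sequence $y_1,\dots,y_n$ is regular on the homology, as well as on the complex. The long exact sequences of multiplication by $y_1,\dots,y_n$, taken in turn, give (2).
\end{proof}

\end{document}
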